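\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle_Q}

\title{A short high-low argument for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decoupling theorem of Li and Yung \cite{LY} for parabolic arcs over $\Qp$, which implies sharp discrete restriction for the parabola. The new ingredient is a bilinear level set estimate between a $p$-adic interval and its entire complement. The linear estimate follows from it by cutting the frequency support in two and inducting on the number of caps. The bilinear estimate uses a single square function, built from blocks of caps as in recent work of Du \cite{Du2}. The proof needs no pruning, induction on scales or interpolation. It works for every odd prime and also gives a weak $L^6$ bound with no logarithm.
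\end{abstract}

\maketitle

\section{Introduction}

For a finite set $S\subset\R^2$, let $E_3(S)$ count the solutions of
\[
 \xi_1+\xi_2+\xi_3=\xi_4+\xi_5+\xi_6,\qquad \xi_1,\dots,\xi_6\in S.
\]
The diagonal solutions show that $E_3(S)\geq(\#S)^3$. For rational points on a parabola or a circle, this is correct up to one logarithm.

\begin{theorem}[{\cite[Theorem 1.1]{LY}}]\label{thm:energy}
If $S\subset\Q^2$ is a finite subset of the parabola $y=x^2$ or of the circle $x^2+y^2=1$, then $E_3(S)\lesssim(\#S)^3\log(2+\#S)$.
\end{theorem}

Here $\lesssim$ hides an absolute constant. Theorem~\ref{thm:energy} is the case $a_\xi=1$ of a discrete restriction estimate on the torus $\T^2=\R^2/\Z^2$.

\begin{theorem}[{\cite[Theorem 1.2]{LY}}]\label{thm:weighted}
With $S$ as above, let $q$ be a positive integer such that $qS\subset\Z^2$. Then for all complex numbers $a_\xi$,
\begin{equation}\label{eq:weighted}
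 \int_{\T^2}\Big|\sum_{\xi\in S}a_\xi e^{2\pi i q\xi\cdot x}\Big|^6dx
 \lesssim\log(2+\#S)\Big(\sum_{\xi\in S}|a_\xi|^2\Big)^3.
\end{equation}
\end{theorem}

For $S=\{(j,j^2):1\leq j\leq M\}$, Bourgain \cite{B} showed that the logarithm is necessary, and proved \eqref{eq:weighted} with $O_\varepsilon(M^\varepsilon)$ in its place. That bound also follows from the decoupling theorem of Bourgain and Demeter \cite{BD}. The high-low method of Guth, Maldague and Wang \cite{GMW} reduced the loss to a power of $\log M$, and Guo, Li and Yung \cite{GLY} lowered the power by working over $\Qp$. For arbitrary finite subsets of strictly convex real curves, Cushman, Demeter and Wu \cite{CDW} proved that $E_3(S)=O_\varepsilon((\#S)^{3+\varepsilon})$.

The sharp bound for the parabola was found independently by Deng, Fan, Guo, Guo and Luo \cite{DFGGL} and by Li and Yung \cite{LY}. The former derive it from a weak $L^6$ estimate for exponential sums, and the latter from a decoupling theorem over $\Qp$. Du then proved weak $L^6$ and sharp $\ell^2(L^6)$ decoupling estimates over $\R$ \cite{Du1,Du2}.

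This note gives a simpler proof of the decoupling theorem of \cite{LY}. The proof occupies Sections~\ref{sec:geometry}--\ref{sec:broad}, and the only Fourier analysis it assumes is Fourier inversion and Plancherel's theorem. Section~\ref{sec:comparison} explains which ideas are borrowed and which are new.

Throughout, $p$ is an odd prime and $\chi$ is a character of $(\Qp,+)$ that is trivial on $\Zp$ and nontrivial on $p^{-1}\Zp$. Haar measure gives $\Zp^2$ measure one, and $\widehat f(\zeta)=\int_{\Qp^2}f(x)\overline{\chi(x\cdot\zeta)}\,dx$.

\subsection{Setup and statement of the main theorem}

\begin{definition}[{cf.\ \cite[Definition 1.3]{LY}}]
A \emph{normalized parabolic arc} is a curve $\Gamma=\{\gamma(t):t\in\Zp\}$, where
\[
 \gamma(t)=(t,\phi(t)),\qquad \phi(t)=\sum_{j\geq2}c_jt^j,
\]
and the coefficients $c_j\in\Zp$ satisfy $|c_2|_p=1$, $|c_j|_p<1$ for $j\geq3$, and $|c_j|_p\to0$.
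\end{definition}

Fix such an arc and an integer $N\geq0$. Call $F\in L^2(\Qp^2)$ \emph{admissible} if $\widehat F$ is supported in
\[
 \{(\xi,\eta):\xi\in\Zp,\ |\eta-\phi(\xi)|_p\leq p^{-2N}\}.
\]
In that case $\widehat F$ is integrable, so $F$ is bounded and continuous.

An \emph{interval} of length $p^{-k}$ is a coset of $p^k\Zp$ in $\Zp$. Intervals of length $p^{-N}$ are called \emph{caps} and are denoted by $K$. If $X$ is a finite union of intervals, we put $X^c=\Zp\setminus X$ and define the admissible function $F_X$ by $\widehat{F_X}(\xi,\eta)=\mathbf 1_X(\xi)\widehat F(\xi,\eta)$. The \emph{mass} of $F$ is
\[
 A(F)=\sum_K\norm{F_K}_\infty^2 .
\]
By Plancherel's theorem, $\norm F_2^2=\sum_K\norm{F_K}_2^2$.

\begin{theorem}\label{thm:main}
For each odd prime $p$ there are constants $C_p$ and $D_p$, independent of $\Gamma$ and $N$, such that every admissible $F$ satisfies
\begin{equation}\label{eq:weak}
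 \alpha^6\,|\{|F|>\alpha\}|\leq D_p\,A(F)^2\norm F_2^2
 \qquad\text{for all }\alpha>0.
\end{equation}
If at most $M$ of the functions $F_K$ are nonzero, then also
\begin{equation}\label{eq:main}
 \int_{\Qp^2}|F|^6\leq C_p\log(2+M)
 \Big(\sum_K\norm{F_K}_\infty^2\Big)^2\Big(\sum_K\norm{F_K}_2^2\Big).
\end{equation}
\end{theorem}

The main theorem of Li and Yung \cite[Theorem 1.4]{LY} is \eqref{eq:main} for odd primes $p\equiv2\pmod3$.

\subsection{Sketch of proof}

Integrating \eqref{eq:weak} in $\alpha$ gives \eqref{eq:main}, so we discuss \eqref{eq:weak}. Assume $A(F)=1$.

\subsubsection{Bisection}
Unless one cap carries a fixed share of the mass, some interval $J$ splits $F$ into pieces $F_J$ and $F_{J^c}$ of mass at most $p/(p+1)$ each. Applying \eqref{eq:weak} inductively to these pieces gains a constant factor. The gain pays for the points where one piece is almost as large as $\alpha$. What remains is the \emph{broad} set, where both pieces exceed a constant multiple of $\alpha$.

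\subsubsection{An interval is transverse to its complement}
The set $J^c$ contains frequencies at many different distances from $J$. Nevertheless, there is one nested family of parallelograms, which we call \emph{cells}, on each of which $|F_J|^2$ and $|F_{J^c}|^2$ are exactly uncorrelated.

\subsubsection{One square function}
Group the caps into about $\alpha^2$ consecutive blocks $B$ of mass about $\alpha^{-2}$, and let $G=\sum_B|F_B|^2$. By Cauchy--Schwarz, the broad set is covered by the maximal cells on which $G$ has average greater than $2$. By $L^4$ orthogonality, these cells have total measure $O_p(\alpha^{-2}\norm F_2^2)$. By transversality, the broad set fills a fraction $O_p(\alpha^{-4})$ of each of them. The product of these two bounds is the required $\alpha^{-6}\norm F_2^2$.

\subsection{The rational parabola and circle}

For completeness we deduce Theorem~\ref{thm:weighted} from Theorem~\ref{thm:main}. The deduction follows \cite{LY}, except that $p=3$ now serves for both curves. The left side of \eqref{eq:weighted} equals
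\[
 \Lambda=\sum_{\xi_1+\xi_2+\xi_3=\xi_4+\xi_5+\xi_6}
 a_{\xi_1}a_{\xi_2}a_{\xi_3}\overline{a_{\xi_4}a_{\xi_5}a_{\xi_6}},
\]
which does not change when $S$ is moved by an invertible affine map.

Suppose first that $S$ lies on a normalized parabolic arc. Put $R=(p^{-2N}\Zp)^2$ and $F(x)=\mathbf 1_R(x)\sum_{\xi\in S}a_\xi\chi(x\cdot\xi)$. This function is admissible because $\phi$ is $1$-Lipschitz. For large $N$, the points of $S$ lie over distinct caps, and no nonzero sum $\xi_1+\xi_2+\xi_3-\xi_4-\xi_5-\xi_6$ lies in $(p^{2N}\Zp)^2$. Then
\[
 A(F)=\sum_\xi|a_\xi|^2,\qquad \norm F_2^2=|R|\sum_\xi|a_\xi|^2,\qquad \norm F_6^6=|R|\Lambda,
\]
and \eqref{eq:main} with $M=\#S$ gives the desired bound for $\Lambda$.

The parabola reduces to this case through the map $(x,y)\mapsto(qx,q^2y)$. For the circle, reducing a primitive Pythagorean triple modulo $3$ shows that every rational point lies in $\Z_3^2$ and is congruent to $(0,\pm1)$ or $(\pm1,0)$. By the triangle inequality in $L^6$ and rotations through right angles, we may assume that all $(x,y)\in S$ are congruent to $(0,1)$. Then $y$ is given by the binomial series for $\sqrt{1-x^2}$, so $(x/3,(y-1)/9)$ lies on the graph of
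\[
 \phi(t)=\sum_{j\geq1}(-1)^j\binom{1/2}{j}9^{j-1}t^{2j}.
\]
Since $\binom{1/2}{j}\in\Z_3$, this graph is a normalized parabolic arc.

\subsection{Use of AI tools}
This note was written by the AI model Claude. It has not been refereed or machine-checked.

\subsection{Comparison with earlier proofs}\label{sec:comparison}

The arguments of \cite{LY,DFGGL,Du1} each have two main parts.

The first part is a level set estimate for separated intervals of comparable length, proved by pruning wavepackets at every scale. In the proof of \cite[Lemma 5.1]{Du2}, Du obtains such an estimate over $\R$ without pruning. That proof uses consecutive blocks of mass about $\alpha^{-2}$, a stopping time for their square function, and Cauchy--Schwarz for the blocks that are too short. It is the closest precedent for this note: Section~\ref{sec:broad} has the same scheme, and no novelty is claimed for that scheme. In \cite{Du2} the lemma concerns two separated intervals, and the linear weak $L^6$ bound is imported from \cite{Du1}.

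The second part sums the contributions of separated intervals over all positions and scales without loss. In \cite{LY} this uses an orthogonal expansion of $F^3$, which requires $p\equiv2\pmod3$, together with parabolic rescaling, induction on scales and a telescoping sum. In \cite{DFGGL,Du1,Du2} it uses Littlewood--Paley theory, interpolation, rescaling and a telescoping sum.

The contribution of this note is to remove the second part. Proposition~\ref{prop:local} treats an interval against its whole complement, so there is nothing to sum over, and the bisection in Section~\ref{sec:induction} is enough.

The remaining ingredients are known. The broad-narrow dichotomy is due to Bourgain and Guth \cite{BG}, and Lemma~\ref{lem:L4} is the biorthogonality of Fefferman and C\'ordoba \cite{F,C}. The pairing of a high lemma and a low lemma with local bilinear restriction comes from \cite{GMW}, and its $p$-adic form from \cite{GLY}. Stopping when a square function first doubles is a device of \cite{LY}.

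\section{Geometry of normalized parabolic arcs}\label{sec:geometry}

All the geometry we need follows from two properties of the slopes of chords.

\begin{lemma}\label{lem:slope}
There is a function $\sigma\colon\Zp^2\to\Zp$ with $\phi(s)-\phi(t)=(s-t)\sigma(s,t)$ such that, for all $s,t,s',t',h\in\Zp$,
\begin{align}
 |\sigma(s',t')-\sigma(s,t)|_p&\leq\max(|s'-s|_p,|t'-t|_p),\label{eq:lip}\\
 |\sigma(s+h,t+h)-\sigma(s,t)|_p&=|h|_p.\label{eq:curv}
\end{align}
\end{lemma}

\begin{proof}
Take
\[
 \sigma(s,t)=c_2(s+t)+\sum_{j\geq3}c_j(s^{j-1}+s^{j-2}t+\dots+t^{j-1}).
\]
Polynomials with integer coefficients are $1$-Lipschitz on $\Zp^2$, so the sum over $j\geq3$ is $p^{-1}$-Lipschitz. Both claims follow, since $|c_2|_p=|2c_2|_p=1$.
\end{proof}

\begin{lemma}[$L^4$ orthogonality]\label{lem:L4}
If $F$ is admissible, then the functions $F_K\overline{F_{K'}}$, indexed by ordered pairs of distinct caps, are pairwise orthogonal in $L^2(\Qp^2)$.
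\end{lemma}

\begin{proof}
Suppose that the Fourier supports of $F_K\overline{F_{K'}}$ and $F_L\overline{F_{L'}}$ meet. Then there are $s\in K$, $t\in K'$ and $h\in\Zp$ such that $s+h\in L$, $t+h\in L'$ and
\[
 p^{-2N}\geq|\phi(s+h)-\phi(t+h)-\phi(s)+\phi(t)|_p=|s-t|_p|h|_p,
\]
where the equality comes from \eqref{eq:curv}. As $|s-t|_p>p^{-N}$, we get $|h|_p<p^{-N}$. Hence $L=K$ and $L'=K'$.
\end{proof}

Now fix an interval $J$ of length $r\geq p^{-N}$ and a point $t_0\in J$, and put $\ell=\sigma(t_0,t_0)$. For each power $\delta$ of $p$ in the range
\[
 p^{-2N}\leq\delta\leq r^2,
\]
consider the groups
\begin{align*}
 V_\delta&=\{(\xi,\eta)\in\Qp^2: r|\xi|_p\leq\delta,\ |\eta-\ell\xi|_p\leq\delta\},\\
 V_\delta^*&=\{(x_1,x_2)\in\Qp^2:|x_1+\ell x_2|_p\leq r/\delta,\ |x_2|_p\leq1/\delta\}.
\end{align*}
A \emph{$\delta$-cell} is a coset of $V_\delta^*$. Any two cells are nested or disjoint. If $\delta>p^{-2N}$, then each $\delta$-cell lies in a unique $(\delta/p)$-cell, its \emph{parent}, whose measure is $p^2$ times as large. We write $\avg{u}=|Q|^{-1}\int_Qu$.

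Since $x_1\xi+x_2\eta=(x_1+\ell x_2)\xi+x_2(\eta-\ell\xi)$, the character $x\mapsto\chi(x\cdot\zeta)$ is trivial on $V_\delta^*$ exactly when $\zeta\in V_\delta$. On a $\delta$-cell, it is therefore constant if $\zeta\in V_\delta$, and has mean zero otherwise.

\begin{proposition}\label{prop:local}
For each $\delta$ as above there is a finite partition $\cP_\delta$ of $\Zp$ into intervals of length at most $\delta/r$, with $J\in\cP_{r^2}$, such that the following hold for every admissible $f$ and every $\delta$-cell $Q$.
\begin{enumerate}[(a)]
\item \textup{(Low lemma)} For every $x\in Q$,
\[
 \avg{|f|^2}=\sum_{I\in\cP_\delta}|f_I(x)|^2.
\]
\item \textup{(Bilinear restriction)}
\[
 \avg{|f_Jf_{J^c}|^2}=\avg{|f_J|^2}\avg{|f_{J^c}|^2}\leq\tfrac14\avg{|f|^2}^2.
\]
\end{enumerate}
\end{proposition}

Note that each $I\in\cP_\delta$ lies in $J$ or in $J^c$, because $\delta/r\leq r$.

\begin{proof}
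Let $w(s)=\max(r,|s-t_0|_p)$, so that $w=r$ on $J$ and $r<w\leq1$ on $J^c$. Lemma~\ref{lem:slope} gives $|\sigma(s,s)-\ell|_p=|s-t_0|_p$ and $|\sigma(s,t)-\sigma(s,s)|_p\leq|s-t|_p$. Hence
\begin{equation}\label{eq:w}
 \max(r,|\sigma(s,t)-\ell|_p)=w(s)\qquad\text{whenever }|s-t|_p\leq r.
\end{equation}
Write $s\sim t$ if $\gamma(s)-\gamma(t)\in V_\delta$. This is an equivalence relation on $\Zp$, and
\[
 s\sim t\iff|s-t|_p\max(r,|\sigma(s,t)-\ell|_p)\leq\delta\iff|s-t|_p\,w(s)\leq\delta.
\]
For the second equivalence, either inequality forces $|s-t|_p\leq\delta/r\leq r$, so \eqref{eq:w} applies. Thus the class of $s$ is an interval of length $\delta/w(s)\in[\delta,\delta/r]$, and it equals $J$ if $s\in J$ and $\delta=r^2$. Let $\cP_\delta$ be the set of classes, and choose a point $s_I$ in each class $I$.

Since $\delta\geq p^{-2N}$, the Fourier support of $f_I$ lies in $\gamma(s_I)+V_\delta$. By Fourier inversion there are constants $b_I$ such that
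\[
 f_I(x)=b_I\,\chi(x\cdot\gamma(s_I))\qquad\text{for }x\in Q.
\]
The points $\gamma(s_I)$ are distinct modulo $V_\delta$, so these characters are orthogonal on $Q$. This proves (a).

The equality in (b) follows in the same way, once we know that the sums $\gamma(s_I)+\gamma(s_{I'})$ with $I\subset J$ and $I'\subset J^c$ are distinct modulo $V_\delta$. So suppose that
\[
 \gamma(s)-\gamma(s')+\gamma(t)-\gamma(t')\in V_\delta,\qquad s,s'\in J,\quad t,t'\in J^c.
\]
With $h=s-s'$ and $k=t-t'$, this says that
\[
 r|h+k|_p\leq\delta,\qquad
 |h(\sigma(s,s')-\ell)+k(\sigma(t,t')-\ell)|_p\leq\delta.
\]
We have $|h|_p\leq r$, so the first inequality gives $|k|_p\leq r$. Then \eqref{eq:w} shows that $|\sigma(s,s')-\ell|_p\leq r$ and $|\sigma(t,t')-\ell|_p=w(t)$. Using the second inequality and then the first, we obtain
\[
 w(t)|k|_p\leq\max(\delta,r|h|_p)\leq\max(\delta,r|k|_p).
\]
As $w(t)>r$, this forces $w(t)|k|_p\leq\delta$. Thus $t\sim t'$, and subtracting $\gamma(t)-\gamma(t')$ gives $s\sim s'$, as required.

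The inequality in (b) holds because $\avg{|f_J|^2}+\avg{|f_{J^c}|^2}=\avg{|f|^2}$ by (a).
\end{proof}

\section{Induction on the number of caps}\label{sec:induction}

We deduce Theorem~\ref{thm:main} from the following estimate, which is proved in Section~\ref{sec:broad}.

\begin{proposition}[Broad estimate]\label{prop:broad}
Let $F$ be admissible and let $J$ be an interval of length at least $p^{-N}$. Then for all $\alpha>0$,
\[
 \alpha^6\,|\{\min(|F_J|,|F_{J^c}|)>\alpha\}|\leq2^{10}p^6A(F)^2\norm F_2^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
 \theta=\frac p{p+1},\qquad \tau=\theta^{1/6},\qquad
 D_p=(p+1)\big(2+2^{10}p^6(1-\tau)^{-6}\big).
\]
We prove \eqref{eq:weak} by induction on the number of caps with $F_K\neq0$. If there are none, then $F=0$. Otherwise we may assume by homogeneity that $A(F)=1$.

Choose a shortest interval $J$ among those of length at least $p^{-N}$ with $A(F_J)\geq1/(p+1)$. Then $A(F_{J^c})\leq\theta$. If $J$ is not a cap, then each of its $p$ maximal proper subintervals has mass less than $1/(p+1)$, so $A(F_J)\leq\theta$ as well. By the triangle inequality,
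\begin{equation}\label{eq:split}
 \{|F|>\alpha\}\subset\{|F_J|>\tau\alpha\}\cup\{|F_{J^c}|>\tau\alpha\}
 \cup\{\min(|F_J|,|F_{J^c}|)>(1-\tau)\alpha\}.
\end{equation}

If $X\in\{J,J^c\}$ and $A(F_X)\leq\theta$, then $F_X$ has fewer nonzero caps than $F$, and the induction hypothesis gives
\[
 \alpha^6|\{|F_X|>\tau\alpha\}|\leq\tau^{-6}\theta^2D_p\norm{F_X}_2^2=\theta D_p\norm{F_X}_2^2.
\]
The only remaining possibility is that $X=J$ is a cap. Then $\norm{F_J}_\infty\leq1$, so
\[
 \alpha^6|\{|F_J|>\tau\alpha\}|\leq\tau^{-6}\norm{F_J}_6^6\leq2\norm F_2^2.
\]
Proposition~\ref{prop:broad} bounds the last set in \eqref{eq:split}. Since $\norm{F_J}_2^2+\norm{F_{J^c}}_2^2=\norm F_2^2$, in all cases
\[
 \alpha^6|\{|F|>\alpha\}|\leq\big(\theta D_p+2+2^{10}p^6(1-\tau)^{-6}\big)\norm F_2^2=D_p\norm F_2^2.
\]
This proves \eqref{eq:weak}.

For \eqref{eq:main} we may again assume that $A(F)=1$, so $M\geq1$. By Cauchy--Schwarz, $|F|\leq\sqrt M$. Using $|\{|F|>\alpha\}|\leq\alpha^{-2}\norm F_2^2$ for $\alpha\leq1$ and \eqref{eq:weak} for $\alpha>1$, we get
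\[
 \int_{\Qp^2}|F|^6=6\int_0^{\sqrt M}\alpha^5|\{|F|>\alpha\}|\,d\alpha
 \leq\Big(\frac32+3D_p\log M\Big)\norm F_2^2.\qedhere
\]
\end{proof}

\section{The broad estimate}\label{sec:broad}

It remains to prove Proposition~\ref{prop:broad}. Assume $A(F)=1$, let $r$ be the length of $J$, and put
\[
 U=\{\min(|F_J|,|F_{J^c}|)>\alpha\}.
\]
If $\alpha<4p$, then $\alpha^6|U|\leq\alpha^4\norm{F_J}_2^2\leq2^8p^4\norm F_2^2$ and we are done. Otherwise there is an integer $n\geq1$ with
\begin{equation}\label{eq:n}
 16p^2n\leq\alpha^2\leq32p^2n.
\end{equation}

\subsection{Blocks and the high lemma}

Order $\Zp$ lexicographically by base $p$ digits, starting from the units digit. Every interval is then \emph{convex}: it contains all points lying between any two of its points. List the caps in increasing order as $K_1,\dots,K_{p^N}$, and let
\[
 m_i=\sum_{j\leq i}\norm{F_{K_j}}_\infty^2\in[0,1].
\]
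Partition $[0,1]$ into $n$ segments of length $1/n$, and group the caps $K_i$ according to the segment that contains $m_i$. The union of the caps in one group is called a \emph{block}. There are at most $n$ blocks, they are convex, and they partition $\Zp$. For each cap $K_i$ in a block $B$,
\begin{equation}\label{eq:tail}
 \sum_{j>i,\ K_j\subset B}\norm{F_{K_j}}_\infty^2\leq\frac1n,
\end{equation}
because the left side is the difference of two numbers in the same segment. Define
\[
 G=\sum_B|F_B|^2,\qquad H=G-\sum_K|F_K|^2.
\]
Since $A(F)=1$, we have $H\geq G-1$.

\begin{lemma}[High lemma]\label{lem:high}
$\norm H_2^2\leq2n^{-1}\norm F_2^2$.
\end{lemma}

\begin{proof}
The function $H$ is the sum of $F_K\overline{F_{K'}}$ over ordered pairs of distinct caps in a common block. By Lemma~\ref{lem:L4} and \eqref{eq:tail},
\[
 \norm H_2^2=2\sum_B\sum_{\substack{i<j\\K_i,K_j\subset B}}\int_{\Qp^2}|F_{K_i}|^2|F_{K_j}|^2
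 \leq\frac2n\sum_i\norm{F_{K_i}}_2^2.\qedhere
\]
\end{proof}

\subsection{Stopping time}

We use the cells and partitions attached to $J$ in Section~\ref{sec:geometry}. If $Q$ is a $\delta$-cell, then Proposition~\ref{prop:local}(a), applied to each $F_B$, gives
\begin{equation}\label{eq:avgG}
 \avg G=\sum_B\sum_{I\in\cP_\delta}|F_{B\cap I}(x)|^2\qquad\text{for every }x\in Q.
\end{equation}
Call $Q$ \emph{high} if $\avg G>2$. We examine the two extreme values of $\delta$.

No $p^{-2N}$-cell is high. Indeed, when $\delta=p^{-2N}$, each $I\in\cP_\delta$ has length at most $\delta/r\leq p^{-N}$ and so lies in a single cap. By \eqref{eq:avgG} and Proposition~\ref{prop:local}(a),
\[
 \avg G=\sum_{I\in\cP_\delta}|F_I(x)|^2=\sum_K\avg{|F_K|^2}\leq1.
\]

On the other hand, the $r^2$-cell $Q$ containing a point $x\in U$ is high. Indeed, $J\in\cP_{r^2}$, so \eqref{eq:avgG}, Cauchy--Schwarz and \eqref{eq:n} give
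\[
 \avg G\geq\sum_B|F_{B\cap J}(x)|^2\geq\frac{|F_J(x)|^2}n>\frac{\alpha^2}n>2.
\]

Let $\cQ$ be the family of maximal high cells. Its members are disjoint and cover $U$, and each has a parent that is not high. As $G\geq0$, it follows that
\begin{equation}\label{eq:stop}
 2<\avg G\leq2p^2\qquad\text{for }Q\in\cQ.
\end{equation}
The lower bound gives $\avg H>1$, and hence $\avg{H^2}>1$. By Lemma~\ref{lem:high},
\begin{equation}\label{eq:total}
 \sum_{Q\in\cQ}|Q|\leq\sum_{Q\in\cQ}\int_QH^2\leq\frac2n\norm F_2^2.
\end{equation}

\subsection{Applying bilinear restriction}

Fix a $\delta$-cell $Q\in\cQ$. Let $f$ be the sum of the $F_I$ over those $I\in\cP_\delta$ that are contained in a single block. Each such $|F_I(x)|^2$ is a term of \eqref{eq:avgG}, so Proposition~\ref{prop:local}(a) and \eqref{eq:stop} give
\begin{equation}\label{eq:good}
 \avg{|f|^2}\leq\avg G\leq2p^2.
\end{equation}

The remainder $F-f$ is the sum of $F_{B\cap I}$ over the pairs $(B,I)$ for which $I$ meets $B$ without being contained in $B$. There are at most $2n$ such pairs: by convexity, among the intervals of $\cP_\delta$ that meet a given block, all but the first and the last lie inside it. Each of $F_J-f_J$ and $F_{J^c}-f_{J^c}$ is a sum over some of these pairs. So Cauchy--Schwarz, \eqref{eq:avgG}, \eqref{eq:stop} and \eqref{eq:n} show that, everywhere on $Q$,
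\[
 \max\big(|F_J-f_J|,\,|F_{J^c}-f_{J^c}|\big)\leq\big(2n\avg G\big)^{1/2}\leq2p\sqrt n\leq\frac\alpha2.
\]

Thus both $|f_J|$ and $|f_{J^c}|$ exceed $\alpha/2$ on $U\cap Q$. By Proposition~\ref{prop:local}(b) and \eqref{eq:good},
\[
 |U\cap Q|\leq\frac{16}{\alpha^4}\int_Q|f_Jf_{J^c}|^2\leq\frac{16p^4}{\alpha^4}|Q|.
\]
Summing over $Q\in\cQ$ and using \eqref{eq:total} and \eqref{eq:n}, we conclude that
\[
 |U|\leq\frac{32p^4}{\alpha^4n}\norm F_2^2\leq\frac{2^{10}p^6}{\alpha^6}\norm F_2^2.
\]
This proves Proposition~\ref{prop:broad}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
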